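\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[First passage times of perpetuities]{A short proof of pointwise asymptotics for first passage times of perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_u$ be the first time at which the perpetuity sequence
$$Y_n=B_1+A_1B_2+\cdots+(A_1\cdots A_{n-1})B_n$$
exceeds $u$. Buraczewski, Damek and Zienkiewicz gave an asymptotic formula for $\P[\tau_u=\lfloor\log u/\rho\rfloor]$. We derive it from one $L^1$ estimate and the classical local limit theorem for densities, under a weaker regularity assumption and with the constant identified. We also show that the original statement needs a correction, because it can fail when $B_1$ has a large atom at zero. We prove the formula under an optimal bound on this atom and, with no such bound, for $u$ outside a set of finite logarithmic measure.
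\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perpetuities and first passage times}
Let $(A,B),(A_1,B_1),(A_2,B_2),\ldots$ be i.i.d.\ with law $\mu$ on $(0,\infty)\times\R$. Put $\Pi_0=1$, $Y_0=0$ and
$$
\Pi_n=A_1\cdots A_n,\qquad Y_n=\sum_{j=1}^n\Pi_{j-1}B_j,\qquad M_n=\max\{Y_0,\ldots,Y_n\}.
$$
This paper concerns the law of
$$
\tau_u=\inf\{n\ge1:\ Y_n>u\}
$$
for large $u$. General background on the perpetuity sequence $Y_n$ can be found in \cite{BDM}.

If $\E\log A<0$ and $\E A^{\a_0}=1$ for some $\a_0>0$, then under mild conditions $\P[\tau_u<\infty]$ is of order $u^{-\a_0}$, by the work of Kesten \cite{K} and Goldie \cite{Go}. Buraczewski, Collamore, Damek and Zienkiewicz \cite{BCDZ} showed that, given $\tau_u<\infty$, the passage time is close to $\log u/\rho_0$, where $\rho_0=\E[A^{\a_0}\log A]$. They also found the asymptotics of $\P[\tau_u\le\log u/\rho]$ for $\rho>\rho_0$.

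The probabilities $\P[\tau_u=\lfloor\log u/\rho\rfloor]$ are the subject of the main theorem of Buraczewski, Damek and Zienkiewicz \cite[Theorem 1.6]{BDZ}, which allows $\rho\le\rho_0$ as well. Its proof is a long analysis of trajectories, based on Petrov's uniform large deviation theorem. The same method was applied to random walks in \cite{BM}. Mentemeier and Xiao \cite{MX} later obtained pointwise asymptotics in any dimension and with no density assumption, but only for $\rho>\rho_0$ and nonnegative $B$. We know of no argument other than that of \cite{BDZ} which reaches $\rho<\rho_0$.

We give a short proof that treats all $\rho$ at once. It also shows that \emph{the theorem of \cite{BDZ} is false as stated}. We prove it under one further condition, show that this condition cannot be relaxed, and prove two versions of the formula which hold under the original hypotheses alone.

\subsection{Main results}
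As in \cite{BDZ}, let
$$
\l(s)=\E A^s,\qquad \Lambda(s)=\log\l(s),\qquad \a_\infty=\sup\{s:\ \l(s)<\infty\},
$$
and let $\a_{\min}$ be the point where $\l$ is smallest. For $0<\a<\a_\infty$ with $\rho=\Lambda'(\a)>0$ we write
$$
\ov\a=\a-\frac{\Lambda(\a)}{\rho},\qquad \sigma^2=\Lambda''(\a),\qquad
n_u=\Big\lfloor\frac{\log u}{\rho}\Big\rfloor,\qquad \Theta(u)=\frac{\log u}{\rho}-n_u .
$$

\begin{thm}\label{thm:main}
Let $0<\a<\a_\infty$ and $\rho=\Lambda'(\a)>0$. Assume that
\begin{align}
&\E\log A<0;\label{H1}\\
&\E|B|^{\a+\eps}<\infty\ \text{ for some }\eps>0;\label{H2}\\
&\a_{\min}\le1\ \text{ or }\ \Lambda(1)<\Lambda(\a);\label{H3}\\
&\tfrac{b_2}{1-a_2}<\tfrac{b_1}{1-a_1}\ \text{ for some }(a_1,b_1),(a_2,b_2)\in\operatorname{supp}\mu\text{ with }a_1<1<a_2;\label{H4}\\
&\mu(da,db)\le C_0\,a^{-1-\a}\,da\,\nu(db)\ \text{ for some }C_0\text{ and a probability measure }\nu.\label{H5}
\end{align}
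Then the limit
$$
c(\a)=\frac{\sqrt\rho}{\a\sigma\sqrt{2\pi}}\ \lim_{n\to\infty}\frac{\E[M_n^\a-M_{n-1}^\a]}{\l(\a)^n}
$$
exists and lies in $(0,\infty)$. Put
$$
\Psi(u)=\frac{c(\a)\,\l(\a)^{-\Theta(u)}}{\sqrt{\log u}}\;u^{-\ov\a}.
$$
\begin{enumerate}
\item[(a)] There is a set $\mathcal E\subset(1,\infty)$ with $\int_{\mathcal E}du/u<\infty$ such that $\P[\tau_u=n_u]\sim\Psi(u)$ as $u\to\infty$, $u\notin\mathcal E$.
\item[(b)] $\P[\tau_u=n_u,\ B_1\le u/2]\sim\Psi(u)$ as $u\to\infty$.
\item[(c)] If in addition
\begin{equation}\label{H6}
\P[B=0]<\l(\a)e^{\eps\rho},
\end{equation}
then
\begin{equation}\label{eq:main}
\P[\tau_u=n_u]\sim\Psi(u)\qquad\text{as }u\to\infty .
\end{equation}
\end{enumerate}
\end{thm}

In \cite{BDZ} relation \eqref{eq:main} is asserted, with an unspecified positive constant, without \eqref{H6}. The hypotheses there are \eqref{H1}--\eqref{H4} and, in place of \eqref{H5}, the existence of a density $f_A$ of $A$ and a probability measure $\nu$ such that
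\begin{equation}\label{H5'}
f_A(a)\le C(1+a)^{-D}\ \text{ for some }D>1+\a,\qquad \mu(da,db)\le f_A(a)\,da\,\nu(db).
\end{equation}
Clearly \eqref{H5'} implies \eqref{H5}. Our second result gives counterexamples for every value of $\P[B=0]$ in $(0,1)$ that \eqref{H6} excludes.

\begin{thm}\label{thm:counter}
Let $0<\a<\a_\infty$ and $\rho=\Lambda'(\a)>0$. Suppose that the law of $A$ satisfies \eqref{H1}, \eqref{H3} and the first part of \eqref{H5'}. Let $\eps>0$ and $z$ satisfy $\l(\a)e^{\eps\rho}\le z<1$. Then there is $B\ge0$, independent of $A$, such that $\P[B=0]=z$, conditions \eqref{H2}, \eqref{H4} and \eqref{H5'} hold, and
$$
\limsup_{u\to\infty}\ u^{\ov\a}\sqrt{\log u}\ \P[\tau_u=n_u]=\infty .
$$
\end{thm}

For example, let $A$ be uniform on $(0,2)$, so that $\l(s)=2^s/(1+s)$, and take $\a=1/2$, $\eps=1$. Then $\E\log A=\log2-1<0$, $\rho=\log2-\frac23>0$ and $\a_{\min}<1/2$. Moreover $\l(\a)e^{\rho}=\frac{4\sqrt2}{3}e^{-2/3}<0.97$, so $z=0.97$ is admissible.

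\subsection{Comments}
\begin{itemize}
\item Condition \eqref{H6} is automatic if $B$ has no atom at zero, if $\l(\a)\ge1$, or if $B$ has moments of all orders (take $\eps$ large).
\item By (a) and (b), the assertion of \cite{BDZ} is true for a given $\mu$ if and only if $\P[\tau_u=n_u,\ B_1>u/2]=o(\Psi(u))$, and the constant is then $c(\a)$.
\item The gap in \cite{BDZ} is in the proof of Proposition 4.1. There $Y_k$ is written as $B_1+A_1Y'_{k-1}$ and the second term is taken to be of order $u$. This leaves out the event that $B_1$ itself is close to $u$.
\end{itemize}

The idea of our proof is to fix the time and let the level vary. The levels $u\ge0$ with $\tau_u=n$ form an interval, and replacing $B_1$ by $0$ essentially just translates it. Hence the functions $u\mapsto\P[\tau_u=n]$ satisfy a convolution recursion in $\log u$, up to an error which is exponentially small in a weighted $L^1$ norm. We solve the recursion and apply the local limit theorem term by term.

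This is a fixed-time version of Goldie's implicit renewal argument \cite{Go}, with the local limit theorem in place of the renewal theorem. Integrating out the first factor $A_1$, as in \eqref{eq:smooth} below, is an idea from \cite{BDZ}. The condition in Lemma \ref{lem:beta} and a constant of similar form appear in \cite{BCDZ}. The positivity argument of Section \ref{sec:lower} follows the idea of \cite{BD} and \cite[Section 3]{BDZ}, although here we only need it for moments. No result of these papers is used. The only theorem we quote is Lemma \ref{lem:llt}.

\section{Local estimates for random walks}

The hypotheses \eqref{H1}--\eqref{H5} are in force until the end of Section \ref{sec:asymp}. Constants $C$ may change from line to line, but depend neither on the time nor on the level. We write $\E[X;G]=\E[X\mathbf 1_G]$ and, for a Borel function $\phi$ on $\R$,
$$
\|\phi\|=\int_0^\infty|\phi(v)|\,v^{\a-1}\,dv .
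$$
The following is the local limit theorem for densities; see \cite[\S46]{GK} or \cite[Chapter VII, Theorem 7]{P}.

\begin{lem}[Gnedenko]\label{lem:llt}
Let $h$ be a bounded probability density on $\R$ with mean $\rho$ and variance $\sigma^2\in(0,\infty)$, and let $h_m$ be its $m$-fold convolution. Then
$$
\lim_{m\to\infty}\ \sup_{x\in\R}\Big|\sigma\sqrt{2\pi m}\;h_m(x)-e^{-(x-m\rho)^2/(2\sigma^2m)}\Big|=0 .
$$
\end{lem}

By \eqref{H5}, $A$ has a density $f_A(a)\le C_0a^{-1-\a}$. So
$$h(x)=\l(\a)^{-1}e^{(1+\a)x}f_A(e^x)$$
is a bounded probability density, with mean $\Lambda'(\a)=\rho$ and variance $\Lambda''(\a)=\sigma^2\in(0,\infty)$. Lemma \ref{lem:llt} gives
\begin{equation}\label{eq:llt}
h_m\le\frac C{\sqrt m}\quad(m\ge1),\qquad
\sqrt m\,h_m(x)\to\frac1{\sigma\sqrt{2\pi}}\quad\text{as }m\to\infty\text{ with }x-m\rho\text{ bounded}.
\end{equation}

\begin{lem}
If $\|\phi\|<\infty$, then for $u>0$ and $m\ge1$
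\begin{equation}\label{eq:tilt}
\E\,\phi(u/\Pi_m)=\l(\a)^mu^{-\a}\int_0^\infty\phi(v)\,h_m(\log u-\log v)\,v^{\a-1}\,dv ,
\end{equation}
and for $u\in\R$ and $t>0$
\begin{equation}\label{eq:smooth}
\E\Big[\Big|\phi\Big(\frac{u-B}A\Big)\Big|;\ u-B\ge t\Big]\le C_0\,t^{-\a}\|\phi\| .
\end{equation}
\end{lem}

\begin{proof}
The density of $\log\Pi_m$ is $\l(\a)^me^{-\a x}h_m(x)$, and the substitution $v=ue^{-x}$ gives \eqref{eq:tilt}. For $w>0$ we have $\int_0^\infty|\phi(w/a)|\,a^{-1-\a}\,da=w^{-\a}\|\phi\|$. Taking $w=u-b\ge t$ and using \eqref{H5} gives \eqref{eq:smooth}.
\end{proof}

\section{Integral estimates in Theorem \ref{thm:main}}

For $n\ge1$ and $u\in\R$ let
$$
I_n=[M_{n-1},M_n),\qquad p_n(u)=\P[u\in I_n],
$$
and put $p_0=0$. Then $p_n(u)=\P[\tau_u=n]$ for $u\ge0$ and $p_n(u)=0$ for $u<0$. Also
\begin{equation}\label{eq:norm}
\|p_n\|=\a^{-1}\,\E[M_n^\a-M_{n-1}^\a]<\infty .
\end{equation}
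A prime will denote the same object built from $(A_2,B_2),(A_3,B_3),\ldots$. Since $M_n=(B_1+A_1M'_{n-1})^+$ for $n\ge1$, we have
\begin{equation}\label{eq:interval}
I_n=(B_1+A_1I'_{n-1})\cap[0,\infty),\qquad n\ge2 .
\end{equation}
In particular
\begin{equation}\label{eq:rec}
\P[\tau_u=n\mid A_1,B_1]=p_{n-1}\Big(\frac{u-B_1}{A_1}\Big),\qquad u\ge0,\ n\ge2 .
\end{equation}
We compare $p_n$ with the function obtained by deleting $B_1$ from this formula. For $n\ge1$ let
$$
q_n(u)=\E\,p_{n-1}(u/A),\qquad r_n=p_n-q_n .
$$
The next proposition is the main estimate of the paper.

\begin{prop}\label{prop:L1}
There is $\theta<1$ such that $\|r_n\|\le C\theta^n\l(\a)^n$ for all $n\ge1$. Moreover the following limit exists and is finite:
\begin{equation}\label{eq:K}
K=\lim_{n\to\infty}\frac{\|p_n\|}{\l(\a)^n}=\sum_{k=1}^\infty\l(\a)^{-k}\int_0^\infty r_k(v)\,v^{\a-1}\,dv .
\end{equation}
\end{prop}

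Hypothesis \eqref{H3} enters only through the following observation. Put $\g=\min\{1,\a\}$.

\begin{lem}\label{lem:beta}
There is $\b\in(0,\g)$ such that $\l(s)<\l(\a)$ for all $s\in[\b,\a)$.
\end{lem}

\begin{proof}
By convexity it is enough that $\l(\b)<\l(\a)$. If $\a\le1$, any $\b$ slightly below $\a$ will do, because $\l'(\a)>0$. If $\a>1$, then \eqref{H3} gives $\l(1)<\l(\a)$, since $\l$ is strictly increasing on $[\a_{\min},\a]$. In that case take $\b$ slightly below $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L1}]
Write $T_j=\Pi_{j-1}|B_j|$ and $\ov Y_n=T_1+\cdots+T_n$. As $r_1=p_1$, we may assume $n\ge2$. Put $J_n=A_1I'_{n-1}$. Then $q_n(u)=\P[u\in J_n]$, so
$$
\|r_n\|\le\E\int_{I_n\triangle J_n}v^{\a-1}\,dv .
$$
The interval $J_n$ has length at most $T_n$, and $I_n,J_n\subset[0,\ov Y_n]$. By \eqref{eq:interval}, $I_n$ is the nonnegative part of the translate $B_1+J_n$. Hence $I_n\triangle J_n$ is the union of at most two subintervals of $[0,\ov Y_n]$, each of length at most $\min\{T_1,T_n\}$.

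For $0\le x\le y$ we have $y^\a-x^\a\le\max\{1,\a\}(y-x)^\g y^{\a-\g}$. Therefore, with $0^0=1$,
$$
\|r_n\|\le C\,\E\Big[\min\{T_1,T_n\}^\g\ \ov Y_n^{\,\a-\g}\Big]
\le Cn^\a\sum_{j=1}^n\E\big[T_1^{\g-\b}\,T_j^{\a-\g}\,T_n^{\b}\big].
$$
By independence, the $j$th expectation is a product $\prod_{i=1}^n\E[A^{s_i}|B|^{t_i}]$ with $s_i,t_i\ge0$ and $s_i+t_i\le\a$. Every factor is at most $\E(1+A+|B|)^\a<\infty$. For $i\notin\{1,j,n\}$ the factor equals $\l(\a-\g+\b)$ if $i<j$, and $\l(\b)$ if $i>j$. Thus
$$
\|r_n\|\le Cn^{\a+1}\max\{\l(\a-\g+\b),\l(\b)\}^n .
$$
By Lemma \ref{lem:beta} the maximum is smaller than $\l(\a)$, which proves the first claim.

A change of variables gives $\|q_k\|=\l(\a)\|p_{k-1}\|$. So the $k$th term of the series in \eqref{eq:K} equals $\l(\a)^{-k}\|p_k\|-\l(\a)^{-(k-1)}\|p_{k-1}\|$. The series converges absolutely by the first claim, and it telescopes.
\end{proof}

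\section{Lower estimates in Theorem \ref{thm:main}}\label{sec:lower}

By \eqref{eq:norm} and \eqref{eq:K}, $c(\a)=K\sqrt\rho/(\sigma\sqrt{2\pi})$. It remains to see that this constant is not zero.

\begin{prop}\label{prop:pos}
$K>0$.
\end{prop}

\begin{lem}\label{lem:unb}
For every $t>0$ there is $N$ such that $\P[Y_N>t]>0$.
\end{lem}

\begin{proof}
Take the points in \eqref{H4} and put $x_i=b_i/(1-a_i)$ and $g_i(x)=a_ix+b_i=x_i+a_i(x-x_i)$. The iterates $g_1^k(0)$ tend to $x_1>x_2$, so $y=g_1^k(0)>x_2$ for some $k$. Then $g_2^l(y)=x_2+a_2^l(y-x_2)>t$ for some $l$. This number is the value of $Y_{l+k}$ when the first $l$ pairs $(A_i,B_i)$ equal $(a_2,b_2)$ and the next $k$ equal $(a_1,b_1)$. By continuity, $\P[Y_{l+k}>t]>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
Let $s=\g-\b\in(0,1)$, so that $\l(\a-s)<\l(\a)$. Since $\ov Y_n^{\,s}\le\sum_{j\le n}T_j^s$, for $t>0$ we get
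\begin{align*}
\E\big[\Pi_n^\a;\ \ov Y_n>t\Pi_n\big]&\le t^{-s}\sum_{j=1}^n\E\big[\Pi_n^{\a-s}T_j^s\big]\\
&=t^{-s}\,\E\big[A^{\a-s}|B|^s\big]\sum_{j=1}^n\l(\a)^{j-1}\l(\a-s)^{n-j}\le Ct^{-s}\l(\a)^n .
\end{align*}
Fix $t$ so large that $\E[\Pi_n^\a;\ \ov Y_n\le t\Pi_n]\ge\l(\a)^n/2$ for all $n$. By Lemma \ref{lem:unb}, fix $N$ with $\P[Y_N>3t]>0$.

Write $Y_{n+N}=Y_n+\Pi_nZ$, where $Z$ has the law of $Y_N$ and is independent of the first $n$ pairs. On the event $\{\ov Y_n\le t\Pi_n,\ Z>3t\}$ we have $M_n\le t\Pi_n$ and $M_{n+N}\ge2t\Pi_n$. So by \eqref{eq:norm}
$$
\a\sum_{i=1}^N\|p_{n+i}\|=\E[M_{n+N}^\a-M_n^\a]\ge\tfrac12(2^\a-1)\,t^\a\,\P[Y_N>3t]\,\l(\a)^n .
$$
Divide by $\l(\a)^n$ and let $n\to\infty$. The left side tends to $\a K\sum_{i=1}^N\l(\a)^i$, hence $K>0$.
\end{proof}

\section{Upper estimates in Theorem \ref{thm:main}}

To handle large values of $B_1$ we need a bound on $p_n$ that is uniform in the level. This is where the atom of $B$ at zero appears.

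\begin{prop}\label{prop:sup}
Let $\eta>\max\{\l(\a),\P[B=0]\}$. Then $\sup_vp_n(v)\le C\eta^n$ for all $n\ge1$.
\end{prop}

\begin{proof}
Choose $N\ge2$ such that $\P[B=0]^{N-1}<\eta^N/2$. As $\d\downarrow0$, the events
$$
H_\d=\big\{|B_i|\le\d(1+1/A_{i-1})\ \text{ for }2\le i\le N\big\}
$$
decrease to $\{B_2=\cdots=B_N=0\}$. Fix $\d>0$ with $\P[H_\d]\le\eta^N/2$.

By \eqref{eq:rec}, \eqref{eq:smooth} and \eqref{eq:K}, for $v\ge0$ and $n\ge2$,
\begin{equation}\label{eq:onestep}
p_n(v)\le C\l(\a)^n+\E\Big[p_{n-1}\Big(\frac{v-B}A\Big);\ 0\le v-B\le\d\Big].
\end{equation}
Let $V_0=v$, $V_i=(V_{i-1}-B_i)/A_i$ and $G=\{0\le V_{i-1}-B_i\le\d\text{ for }1\le i\le N\}$. Applying \eqref{eq:onestep} $N$ times, we obtain for $n>N$
$$
p_n(v)\le C\l(\a)^n+\E\big[p_{n-N}(V_N);\ G\big].
$$
On $G$ we have $0\le V_{i-1}\le\d/A_{i-1}$ and $|B_i-V_{i-1}|\le\d$ for $2\le i\le N$. Thus $G\subset H_\d$, whatever $v$ is. So the numbers $w_n=\eta^{-n}\sup_vp_n(v)$ satisfy $w_n\le C+w_{n-N}/2$ for $n>N$. Since $w_1,\ldots,w_N$ are finite, the sequence is bounded.
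\end{proof}

\section{Asymptotics}\label{sec:asymp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $L=K/(\sigma\sqrt{2\pi})$. Propositions \ref{prop:L1} and \ref{prop:pos} show that $c(\a)=L\sqrt\rho\in(0,\infty)$. Since $\l(\a)^{n_u}u^{-\a}=\l(\a)^{-\Theta(u)}u^{-\ov\a}$, we have
\begin{equation}\label{eq:Psi}
\Psi(u)\sim L\,n_u^{-1/2}\,\l(\a)^{n_u}u^{-\a}.
\end{equation}

\medskip\noindent
{\bf Step 1.} For $u>0$ let $Q_n(u)=\sqrt n\,u^\a\l(\a)^{-n}q_n(u)$. We claim that
\begin{equation}\label{eq:Q}
\sup_{n,u}Q_n(u)<\infty,\qquad Q_n(u)\to L\quad\text{as }n\to\infty\text{ with }\log u-n\rho\text{ bounded}.
\end{equation}
We have $q_1=0$ and $q_n(u)=\E\,r_{n-1}(u/A)+\E\,q_{n-1}(u/A)$ for $n\ge2$. By induction,
$$
q_n(u)=\sum_{k=1}^{n-1}\E\,r_k(u/\Pi_{n-k}),
$$
and \eqref{eq:tilt} turns this into
$$
Q_n(u)=\sum_{k=1}^{n-1}\l(\a)^{-k}\int_0^\infty r_k(v)\,\sqrt n\,h_{n-k}(\log u-\log v)\,v^{\a-1}\,dv .
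$$
By \eqref{eq:llt}, the factor $\sqrt n\,h_{n-k}(\log u-\log v)$ is at most $C\sqrt{n/(n-k)}\le C\sqrt{k+1}$. For fixed $k$ and $v$ it tends to $1/(\sigma\sqrt{2\pi})$ when $\log u-n\rho$ stays bounded. By Proposition \ref{prop:L1}, $\sum_k\sqrt{k+1}\,\l(\a)^{-k}\|r_k\|<\infty$. This gives the bound in \eqref{eq:Q}. The limit follows from dominated convergence and \eqref{eq:K}.

\medskip\noindent
{\bf Step 2.} We prove (a). Let $\mathcal E_n=\{u>1:\ u^\a|r_n(u)|>\l(\a)^n/n\}$ and $\mathcal E=\bigcup_n\mathcal E_n$. By Markov's inequality,
$$
\int_{\mathcal E}\frac{du}u\le\sum_{n\ge1}n\,\l(\a)^{-n}\|r_n\|<\infty .
$$
By \eqref{eq:Psi} and \eqref{eq:Q}, $q_{n_u}(u)\sim\Psi(u)$. For $u\notin\mathcal E$ we have $r_{n_u}(u)=o(\Psi(u))$. Since $p_n=q_n+r_n$, (a) follows.

\medskip\noindent
{\bf Step 3.} We prove (b). Put $n=n_u-1$ and $V=(u-B)/A$. By \eqref{eq:rec},
$$
\P[\tau_u=n_u,\ B_1\le u/2]=\E[q_n(V);\ B\le u/2]+\E[r_n(V);\ B\le u/2].
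$$
By \eqref{eq:smooth}, the last term is $O(u^{-\a}\|r_n\|)=o(\Psi(u))$. For the first one,
$$
\sqrt n\,u^\a\l(\a)^{-n}\,\E[q_n(V);\ B\le u/2]=\E\big[(u/V)^\a Q_n(V);\ B\le u/2\big].
$$
By \eqref{eq:Q}, the integrand on the right is at most $CA^\a$. For fixed $(A,B)$ we have $u/V\to A$, so $\log V-n\rho$ stays bounded and the integrand tends to $LA^\a$. Hence the right side tends to $L\l(\a)$. In view of \eqref{eq:Psi} this is (b).

\medskip\noindent
{\bf Step 4.} We prove (c). By \eqref{H6} we can choose $\eta$ with
$$\max\{\l(\a),\P[B=0]\}<\eta<\l(\a)e^{\eps\rho}.$$
Now \eqref{eq:rec}, \eqref{H2}, Proposition \ref{prop:sup} and the inequality $u\ge e^{\rho n_u}$ give
$$
\P[\tau_u=n_u,\ B_1>u/2]\le C\,\P[B>u/2]\,\eta^{n_u}\le Cu^{-\a}\big(\eta e^{-\eps\rho}\big)^{n_u}=o(\Psi(u)).
$$
Together with (b) this yields \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

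Let $u_j=\exp(\rho j^6)$ for $j\ge1$. Take $B$ independent of $A$ with
$$
\P[B=0]=z,\qquad \P[B=u_j]=c_1\,j^{-2}u_j^{-\a-\eps},
$$
where $c_1>0$ makes the total mass equal to one. Then \eqref{H2} holds, and so does \eqref{H5'}, with $\nu$ the law of $B$. Since $\E\log A<0<\Lambda'(\a)$, the support of the law of $A$ contains points $a_1<1<a_2$. Thus \eqref{H4} holds with $b_1=b_2=u_1$.

Let $j\ge2$, $u=u_j$ and $n=n_u=j^6$. On the event
$$
\{B_1=u,\ B_2=\cdots=B_{n-1}=0,\ B_n>0\}
$$
we have $Y_1=\cdots=Y_{n-1}=u<Y_n$, so $\tau_u=n$. As $z^n\ge\l(\a)^nu^{\eps}$, it follows that
$$
\P[\tau_u=n_u]\ge c_1j^{-2}u^{-\a-\eps}z^{n-2}(1-z)\ge c_1(1-z)\,j^{-2}\,u^{-\ov\a}.
$$
Finally $\sqrt{\log u}=\sqrt\rho\,j^3$, and therefore
$$
u^{\ov\a}\sqrt{\log u}\ \P[\tau_u=n_u]\ge c_1(1-z)\sqrt\rho\;j\longrightarrow\infty .
$$
This proves the theorem. \qed

\end{document}
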